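\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\O{{\mathcal O}}
\def\M{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\X{{\mathcal X}}
\def\A{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\syz}{syz}

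\title{Srinivas' problem in every rank and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14B05, 14C15, 13D15, 13C40}

\begin{document}

\begin{abstract}
Srinivas asked whether the canonical class generates the only divisor classes that a normal singularity forces on its algebraic models. We treat the same problem for modules of any rank and cycles of any codimension. After adjoining indeterminates to the ground field, every normal algebraic singularity has a model whose regular locus has integral Chow ring generated by its Chern classes, and Grothendieck ring generated by the exterior powers of the cotangent bundle. Finitely many further generators can be prescribed. Over $\C$ itself, a rational Chow class comes from every model if and only if it is a polynomial in the Chern classes, and there is a projective model for which no other rational cohomology class of the link extends to a resolution. The models are obtained by iterated generic biliaison.
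\end{abstract}

\maketitle

\section{Introduction}

A normal singularity can lie on many algebraic varieties, and V. Srinivas has asked how much of its class group is visible on each of them \cite[\S 3]{S}. By a \emph{geometric} local ring over a field $k$ we mean the local ring of a $k$-scheme of finite type at a rational point. Let $B$ be the completion of a normal geometric local domain $A_0$. A \emph{model} of $B$ is a geometric local ring $A$ with a $k$-isomorphism $\widehat A\cong B$. For $k=\C$, Srinivas asks for the possible images of $\Cl A\to\Cl B$, and whether some model has class group generated by the canonical module.

Write $A^\circ$ for the regular locus of $\Spec A$. Then $\Cl A$ is the degree one part of the Chow ring $\CH(A^\circ)$, and a quotient of the Grothendieck ring $K_0(A^\circ)$. These rings contain much that the class group misses. For an isolated singularity, the image of $K_0(A^\circ)$ decides which vector bundles on $B^\circ$ come from $A$ (Lemma \ref{extended}), and this depends on the model even when $B$ is factorial (Example \ref{grass}). So Srinivas' questions are the first case of the following.

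\begin{prob}\label{problem}
Let $B$ be as above.
\begin{enumerate}
\item[(a)] Which subrings of $K_0(B^\circ)$ and of $\CH(B^\circ)$ come from a model?
\item[(b)] Which classes come from every model?
\end{enumerate}
\end{prob}

The earlier work known to us concerns divisors. Parameswaran and Srinivas found factorial models for isolated complete intersection singularities \cite{PS}, and Parameswaran and van Straten found a model with class group generated by the canonical class for every normal surface singularity \cite{PvS}. Brevik and Nollet constructed factorial models of normal hypersurfaces \cite{BN1} and of normal complete intersections of dimension at least four \cite{BN2}. They also asked whether every finitely generated subgroup containing the canonical class occurs, and proved this for rational double points \cite{BN1}. The effect of completion on Grothendieck groups has been studied for a fixed ring $A$ in \cite{KK,KS,Pu}.

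There is one evident constraint in Problem \ref{problem}. The completed module of differentials $\Omega$ does not depend on the model, so its exterior powers and Chern classes always lie in the image. Our main theorem says that nothing else is forced, once the model is allowed to have indeterminate coefficients. For a field extension $k'/k$, let $A_{k'}$ be the localization of $A\otimes_k k'$ at its rational point. Write $A^h$ for the henselization. An \emph{algebraic module} will mean a finitely generated $A_0^h$-module that is locally free on the regular locus. If the singularity is isolated, every finitely generated $B$-module that is locally free on $B^\circ$ is the completion of one \cite[Th\'eor\`eme 3]{E}.

\begin{thm}\label{main}
Let $A_0$ be a normal geometric local domain over a perfect field $k$, and let $M_1,\dots,M_l$ be algebraic modules, $l\ge0$. There are a finitely generated purely transcendental extension $k'/k$, a normal geometric local domain $A$ over $k'$ with $A^h\cong (A_0)_{k'}^h$, and vector bundles $\M_i$ on $A^\circ$ isomorphic to $M_i$ on $(A^h)^\circ$, such that:
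\begin{enumerate}
\item[(a)] the ring $\CH(A^\circ)$ is generated by the Chern classes of $\Omega,\M_1,\dots,\M_l$;
\item[(b)] the ring $K_0(A^\circ)$ is generated by the exterior powers of $\Omega,\M_1,\dots,\M_l$.
\end{enumerate}
\end{thm}

The coefficients are integers, and there is no hypothesis on the dimension, the depth or the singular locus. If the ground field has indeterminates to spare, no extension is needed, and we obtain the analogue in every rank of the statement asked for by Brevik and Nollet.

\begin{cor}\label{classify}
Let $k=\C(t_1,t_2,\dots)$, and let $B$ be the completion of a normal geometric isolated singularity over $k$. A finitely generated subgroup of $K_0(B^\circ)$ is the image of $K_0(A^\circ)$ for some model $A$ if and only if it is a $\lambda$-subring containing $[\Omega]$.
\end{cor}

Over the complex numbers we solve Problem \ref{problem}(b) with rational coefficients.

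\begin{thm}\label{complex}
Let $B$ be the completion of a normal geometric local domain over $\C$. A class in $\CH(B^\circ)_\Q$ comes from every model of $B$ if and only if it is a polynomial in the Chern classes of $\Omega$.

More generally, let $H\subset \CH(B^\circ)_\Q$ be the subalgebra generated by the Chern classes of $\Omega$ and of finitely many algebraic modules, and let $\Gamma$ be a countable set of classes outside $H$. Then there is a model $A$ over $\C$ for which the image of $\CH(A^\circ)_\Q$ contains $H$ and is disjoint from $\Gamma$.
\end{thm}

In cohomology a single model suffices, and it excludes transcendental classes as well. For a point $p$ on a normal complex variety $X_0$, let $H^*(L)$ be the direct limit of the rational cohomology of the smooth loci of Euclidean neighborhoods of $p$. For an isolated singularity this is the cohomology of the link.

\begin{thm}\label{link}
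Let $H\subset H^*(L)$ be the subalgebra generated by the Chern classes of $\Omega$ and of finitely many algebraic modules. There is a normal projective variety $X$ with a point \'etale locally isomorphic to $(X_0,p)$ such that, for a resolution $\widetilde X\to X$ that is an isomorphism over the smooth locus, the image of $H^*(\widetilde X,\Q)\to H^*(L)$ is exactly $H$.
\end{thm}

This answers Problem \ref{problem}(a) in rational cohomology (Remark \ref{all}). Here are two consequences in commutative algebra.

\begin{cor}\label{algebra}
Let $B$ be the completion of a normal geometric isolated singularity over $\C$, of dimension $d\geq 2$.
\begin{enumerate}
\item[(a)] Let $M$ be a finitely generated $B$-module that is locally free on $B^\circ$. Some $M^{\oplus r}$ with $r\ge1$ is the completion of a module over every model of $B$ if and only if $\ch(M)\in\CH(B^\circ)_\Q$ is a polynomial in the Chern classes of $\Omega$.
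\item[(b)] If $B$ is a complete intersection, it has a model $A$ such that $\chi(F_\bullet\otimes N)=0$ for every finite free complex $F_\bullet$ with homology of finite length and every finitely generated $A$-module $N$ with $\dim N<d$.
\end{enumerate}
\end{cor}

The vanishing in (b) fails for the standard model of $xy=zw$, by the example of Dutta, Hochster and McLaughlin \cite{DHM}. Thus every such failure on a normal isolated complete intersection over $\C$ can be removed by changing the model.

The constructions for divisors cited above vary the equations of a complete intersection, or of a projection to a hypersurface with its double locus held fixed. A fixed double locus retains all of its cycles, which is an obstacle in higher codimension. We use biliaison instead, in Hartshorne's formulation by linear equivalence of generalized divisors \cite{H}. Given $X\subset P$, we place $X$ as a divisor on a generic complete intersection and move it to a generic divisor $X'$ that agrees with it to high order along the singular locus. Linkage with indeterminate coefficients, and its use for class groups, go back to Huneke and Ulrich \cite{HU1,HU2}. Call a class \emph{tautological} if it is a polynomial in the Chern classes of $\Omega$ and classes restricted from $P$. One biliaison need not remove the other classes, but it pushes them into higher codimension.

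\begin{thm}\label{gens}
Let $X\subset P$ be smooth, and let $X'$ be a generic biliaison of $X$ as in Section 2. Assume that $X'$ is smooth of the same codimension. If $\CH^j(X)$ is tautological for all $j<q$, then $\CH^j(X')$ is tautological for all $j\le q$.
\end{thm}

Theorem \ref{main} follows by repeating this step. As in the usual proofs of Franchetta-type theorems, we compute on the total space of the family, by projecting it to $P$. Voisin's universally defined cycles \cite{V} give a related characterization of Chern polynomials, for cycles attached compatibly to all families of smooth varieties. Here the class is given only on one germ.

Section 2 contains the proof of Theorem \ref{gens}. In Section 3 we show that the biliaison preserves the completion, and deduce Theorem \ref{main} and Corollary \ref{classify}. The results over $\C$ are proved in Section 4. They do not control torsion classes, and Question \ref{open} records what we leave open. Throughout, a localization of a scheme is an intersection of open subschemes, and localizations of smooth $k$-schemes are also called smooth.

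\section{Generators of local Chow rings}

Let $k$ be any field. Fix a geometric local domain $(R,\fm)$ over $k$ and proper ideals $\fa=(a_1,\dots,a_e)$ and $I=(f_1,\dots,f_m)$. Put $A=R/I$, and assume that
\begin{equation}\label{setup}
P=\Spec R\setminus V(\fa)\quad\text{and}\quad X=\Spec A\setminus V(\fa)
\end{equation}
are smooth over $k$, with $X$ of pure codimension $c\ge1$ in $P$. With indeterminates $u_{ij}$, set
\[
g_i=\sum_j u_{ij}f_j\quad(1\le i\le c-1),\qquad C=R[u]/(g),\qquad J=IC.
\]
Let $\iota:J\to C$ be the inclusion, and choose finitely many generators $\varphi_b$ of $\Hom_C(J,C)$. For an integer $N\ge1$ and further indeterminates $v_{ib}$, define
\[
s=\iota+\sum_{i,b}v_{ib}\,a_i^N\varphi_b:\ J[v]\longrightarrow C[v],\qquad J'=\im s .
\]
Let $k'=k(u,v)$, and let $A'$ be the localization of $C[v]/J'$ at the prime ideal generated by $\fm$. It is a quotient of $R_{k'}$. We call
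\[
X'=\Spec A'\setminus V(\fa)\ \subset\ P'=\Spec R_{k'}\setminus V(\fa)
\]
a \emph{generic biliaison} of $X$. Note that $k'$ does not depend on $N$.

We will treat three theories $h$ on smooth $k$-schemes at once, each with a decreasing filtration by ideals $F^q$.
\begin{itemize}
\item $h=\CH$, with $F^q=\CH^{\ge q}$.
\item $h=K_0$, with $F^q$ generated by sheaves supported in codimension $\ge q$.
\item If $k$ is finitely generated over $\C$, \emph{pure cohomology}. For a smooth complex variety $V$, let $h^j(V)=W_jH^j(V,\Q)$. This is the image of the cohomology of any smooth compactification \cite[3.2.17]{D}. We extend $h$ to localizations by direct limits, and put $F^q=h^{\ge 2q}$.
\end{itemize}
The \emph{characteristic classes} of a bundle are its Chern classes, or its exterior powers when $h=K_0$. Each theory has the following standard properties. For pure cohomology, the statements on open and closed subschemes follow by taking the lowest weight part of the Gysin sequence.
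\begin{enumerate}
\item[(i)] Flat pullback preserves $F^q$. Pullback to a localization or to an affine space bundle is surjective, and restriction to an open subscheme is surjective on each $F^q$.
\item[(ii)] If $i:Z\to V$ is a closed immersion of smooth schemes of positive codimension, then $h(Z)\to h(V)\to h(V\setminus Z)$ is exact and $i_*F^q\subset F^{q+1}$.
\item[(iii)] For a Grassmannian $G$, the group $h(V\times G)$ is spanned by products $\xi\beta$, where $\xi\in h(V)$ and $\beta$ is a Schubert class. The pushforward of $\xi\beta$ to $V$ is an integer multiple of $\xi$.
\item[(iv)] The zero scheme of a regular section of a bundle $\mathcal E$ has class $e(\mathcal E)$, which is the top Chern class, or $\sum(-1)^i[\bigwedge^i\mathcal E^\vee]$ when $h=K_0$.
\end{enumerate}

Let $T(X)\subset h(X)$ be the subring generated by the image of $h(P)$ and the characteristic classes of $\Omega_{X/k}$. One may equally use the conormal bundle $E$ of $X$ in $P$ in place of $\Omega_{X/k}$. When $h=K_0$, the ring $T(X)$ is a $\lambda$-subring. It also contains the exterior powers of $E^\vee$, since $[\det E]-1$ is nilpotent and so $[\det E]^{-1}$ is a polynomial in $[\det E]$. Theorem \ref{gens} is the case $h=\CH$ of the next statement.

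\begin{prop}\label{step}
Assume that $X'$ is smooth over $k'$ and of pure codimension $c$ in $P'$. If $h(X)=T(X)+F^q$, then $h(X')=T(X')+F^{q+1}$.
\end{prop}

\begin{proof}
Write $\A_u,\A_v$ for the affine spaces with coordinates $u,v$, and put
\[
Y=\Spec C\setminus V(\fa)\subset P\times\A_u,\qquad \X=V(J')\subset Y\times\A_v .
\]
Thus $X'$ is a localization of $\X$, and $J$ is the ideal of $X\times\A_u$ in $Y$.

\emph{The strata of $Y$.} The open set $Y_{-1}=Y\setminus V(J)$ is a vector bundle over $P\setminus X$. On $X\times\A_u$ the $g_i$ give a map $\gamma:\O^{c-1}\to E$ with cokernel $J/J^2$. For $0\le r\le c-1$, let $Y_r$ be the locally closed determinantal subscheme where $\gamma$ has rank $c-1-r$. Let $G_r$ be the Grassmannian of $r$-planes in $k^{c-1}$, with universal subbundle $\cS$. Since the $f_j$ generate $E$, the equation $\gamma(\cS)=0$ defines a vector subbundle of the trivial bundle with fiber $\A_u$ over $X\times G_r$. The stratum $Y_r$ is the open subset of this bundle where $\ker\gamma=\cS$. Hence $Y_r$ is smooth over $X$, of codimension $r(r+1)$ in $X\times\A_u$. At its points $J$ needs exactly $r+1$ generators. The union $Y_{\le r}$ of the strata of index at most $r$ is open in $Y$.

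\emph{The strata of $X'$.} Let $\X_r$, $X'_r$ and $X'_{\le r}$ denote scheme-theoretic preimages. At a point of $Y_0$, the $g_i$ extend to a regular sequence generating $I$, so $J$ is invertible on $Y_{\le0}$. The sections $a_i^N\varphi_b$ generate its dual there. Therefore, over $Y_{\le 0}$, the scheme $\X$ is a bundle of affine hyperplanes in $\A_v$.

Now let $y\in Y_r$ with $r\ge1$. Every homomorphism $\varphi:J_y\to\O_{Y,y}$ has image in the maximal ideal. Indeed, if $\varphi(f)=1$, then $f'=\varphi(ff')=f\varphi(f')$ for all $f'\in J_y$, and $J_y$ would be principal. Since $Y_r$ is reduced, it follows that $\X_r=Y_r\times\A_v$.

Thus every $X'_r$ is smooth over $k$, and for $r\ge 0$ it is flat over $X$. The stratum $X'_0$ is a Cartier divisor in $X'_{\le0}$. For $r\ge1$, the stratum $X'_r$ has codimension $c+r(r+1)$ in $P'$, hence codimension $r(r+1)$ in $X'$. By (i) and (iii), the group $h(X'_{-1})$ comes from $h(P)$, and
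\begin{equation}\label{span}
h(X'_r)\ \text{is spanned by classes }\xi\beta\qquad(r\ge0),
\end{equation}
where $\xi\in h(X)$ and $\beta$ is a Schubert class of $G_r$.

\emph{The two conormal bundles.} Let $E'$ be the conormal bundle of $X'$ in $P'$. The $g_i$ give a map $\gamma':\O^{c-1}\to E'$ with cokernel $J'/J'^2$, and $s$ induces a surjection
\begin{equation}\label{surj}
J\otimes\O_{X'}\longrightarrow\coker\gamma' .
\end{equation}
On $X'_r$ with $r\ge0$, both $E$ and $E'$ are subbundles of the pullback of $\Omega_{P/k}$, and both $\gamma$ and $\gamma'$ are given by the differentials $dg_i$. So they have the same kernel and the same image, and their cokernels are bundles of rank $r+1$. By \eqref{surj} these cokernels are isomorphic. Hence $[E]=[E']$ in $K_0(X'_r)$. Consequently
\begin{equation}\label{agree}
T(X)\text{ and }T(X')\text{ have the same image in }h(X'_r).
\end{equation}

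\emph{The classes of the strata.} Let $i:X'_r\to X'_{\le r}$ be the inclusion, $r\geq 0$. We claim that $i_*\beta$ is the restriction of an element of $T(X')$ for every Schubert class $\beta$.

If $r=0$, then $G_r$ is a point. On $X'_{\le0}$ the sheaf $\coker\gamma'$ is locally cyclic by \eqref{surj}. So $\gamma'$ has rank $c-1$ everywhere on this set, and $\coker\gamma'\cong\det E'$. Thus \eqref{surj} identifies $\O(-X'_0)$ with $\det E'$, which proves the claim.

Suppose $r\ge1$. Near a point of $Y_r$, the Fitting ideal $\Fitt_r(J)$ is generated by the coefficients of the relations among $r+1\geq 2$ generators of $J$. The Koszul relations show that it contains $J$, and modulo $J$ it is $\Fitt_r(\coker\gamma)$. Hence $\Fitt_r(J)$ is the ideal of $Y_r$ in $Y_{\le r}$. By \eqref{surj}, the ideal $\Fitt_r(\coker\gamma')$ contains the ideal of $X'_r$ in $X'_{\le r}$. It also vanishes on $X'_r$, where $\coker\gamma'$ is a bundle of rank $r+1$. So the two ideals are equal: $X'_r$ is the scheme where $\gamma'$ has rank $c-1-r$. It follows that the zero scheme of the section of $\cS^\vee\otimes E'$ defined by $\gamma'$ on $X'_{\le r}\times G_r$ projects isomorphically onto $X'_r$. Its codimension is
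\[
r(r+1)+r(c-1-r)=rc,
\]
so the section is regular. By (iv),
\[
i_*\beta=\mathrm{pr}_*\bigl(\beta\cdot e(\cS^\vee\otimes E')\bigr).
\]
The class $e(\cS^\vee\otimes E')$ is a sum of products of classes on $G_r$ and elements of $T(X')$. The claim now follows from (iii).

\emph{Conclusion.} We show by induction on $r$ that $h(X'_{\le r})=T(X')+F^{q+1}$. This is clear for $r=-1$. Let $r\ge0$ and $z\in h(X'_{\le r})$. By induction and (i), we may subtract an element of $T(X')+F^{q+1}$ so that $z$ vanishes on $X'_{\le r-1}$. By (ii), \eqref{span} and the hypothesis on $X$, the class $z$ is then a sum of classes $i_*(\xi\beta)$ with $\xi\in F^qh(X)$ or $\xi\in T(X)$. Those of the first kind lie in $F^{q+1}$ by (i) and (ii). Those of the second kind come from $T(X')$ by \eqref{agree}, the projection formula and the claim.
\end{proof}

\section{Completions of generic biliaisons}

To iterate Proposition \ref{step}, we must know that the singularity survives each step. This is a finite determinacy statement of a familiar kind; compare \cite{E,CS}. Since the relations among the equations of $A$ lift to $A'$, Newton's method applies, and we give the argument in full.

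\begin{lem}\label{AR}
Let $\fa$ be an ideal in a noetherian ring, and let $V_0\xrightarrow{\alpha}V_1\xrightarrow{\beta}V_2$ be a complex of finitely generated modules that is exact outside $V(\fa)$. For every sufficiently large $r$ and all $n\ge r$, if $\epsilon\in\fa^nV_1$ and $\beta\epsilon\in\fa^{n+r}V_2$, then
\[
\epsilon\in\alpha(\fa^{n-r}V_0)+\fa^{n+1}V_1 .
\]
\end{lem}

\begin{proof}
Let $b$ be an Artin--Rees number for both $\im\beta\subset V_2$ and $\ker\beta\subset V_1$, so large that $\fa^b\ker\beta\subset\im\alpha$. Take $r>2b$. Then $\beta\epsilon=\beta\epsilon'$ for some $\epsilon'\in\fa^{n+1}V_1$, and
$\epsilon-\epsilon'\in\fa^{n-b}\ker\beta\subset\alpha(\fa^{n-2b}V_0)$.
\end{proof}

\begin{prop}\label{same}
Keep the notation of Section 2, and let $\M_1,\dots,\M_l$ be finitely generated $R$-modules that are locally free on $P$. For $N\gg0$ there is a $k'$-isomorphism $A'^h\cong A_{k'}^h$ that identifies the ideals generated by $\fa$, and under which the two pullbacks of each $\M_i$ are isomorphic outside $V(\fa)$. In particular, $X'$ is smooth over $k'$ and of pure codimension $c$ in $P'$.
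\end{prop}

\begin{proof}
Write $R_{k'}$ as a quotient of $Q=k'[x_1,\dots,x_\nu]_{(x)}$. Lift the $a_i$ to $Q$, and write $\fa$ also for the ideal that the lifts generate. Let $\fc$ be the kernel of $Q\to R_{k'}/(g)$. Choose a column $\Phi=(\Phi_1,\dots,\Phi_\mu)$ of generators of the kernel of $Q\to A_{k'}$ that includes generators of $\fc$. Let $\rho$ be a matrix whose rows generate the relations among the $\Phi_j$, and let $D$ be the completion of $A_{k'}$. The complex
\[
D^\nu\xrightarrow{\ \partial\Phi\ }D^\mu\xrightarrow{\ \rho\ }D^{\mu'},
\]
where $\partial\Phi$ is the Jacobian matrix, is exact outside $V(\fa)$ because $X$ is smooth. Choose $r\ge1$ as in Lemma \ref{AR}, large enough to be also an Artin--Rees number for $\fc\subset Q$. None of these choices depends on $N$. Assume $N>2r$.

We have $A'=Q/(\Phi')$, where $\Phi'_j$ is a lift of $s(\Phi_j)$ with $\Phi_j'\equiv\Phi_j$ modulo $\fa^N$. We take $\Phi'_j=\Phi_j$ when $\Phi_j\in\fc$. Since $s$ is linear, the entries of $\rho\Phi'=\rho(\Phi'-\Phi)$ lie in $\fc\cap\fa^N\subset\fa^{N-r}\fc$. Hence there is a matrix $\rho'$ with
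\[
\rho'\Phi'=0,\qquad\rho'\equiv\rho\pmod{\fa^{N-r}}.
\]

Suppose that $y\in D^\nu$ satisfies $y\equiv x$ modulo $\fa^{N-r}$ and $\Phi'(y)\equiv0$ modulo $\fa^n$, where $n\ge N$. This holds for $y=x$ and $n=N$. Then
\[
\rho(x)\Phi'(y)=\bigl(\rho(x)-\rho'(y)\bigr)\Phi'(y)\equiv0\pmod{\fa^{n+r}}.
\]
Lemma \ref{AR} gives $\xi\in\fa^{n-r}D^\nu$ with $\Phi'(y)\equiv\partial\Phi(x)\xi$ modulo $\fa^{n+1}$. Since $\partial\Phi'(y)\equiv\partial\Phi(x)$ modulo $\fa^{N-r}$, Taylor's formula shows that $\Phi'(y-\xi)\equiv0$ modulo $\fa^{n+1}$. In the limit we obtain a solution of $\Phi'(y)=0$ with $y\equiv x$ modulo $\fa^{N-r}$. Write $y-x$ as a combination of generators of $\fa^{N-r}$, and regard the coefficients as unknowns. By Artin approximation \cite[Theorem 1.10]{A}, there is such a solution in $A_{k'}^h$.

This solution defines a local homomorphism $\theta:A'\to A_{k'}^h$. As $N-r\ge2$, it is surjective modulo every power of the maximal ideal. On the other hand, $C[v]/(J'+\fm^jC[v])$ is a finite $k[u,v]$-module with generic fiber $A'/\fm^jA'$ and with fiber $A/\fm^jA$ at the origin. By semicontinuity,
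\[
\dim_{k'}A'/\fm^jA'\le\dim_kA/\fm^jA .
\]
So $\theta$ induces an isomorphism of completions. It factors through an \'etale neighborhood of $A_{k'}$, which is then an \'etale neighborhood of $A'$ as well. Thus $A'^h\cong A_{k'}^h$. Since $\theta(a_i)\equiv a_i$ modulo $\fa^2$, Nakayama's lemma shows that the ideals generated by $\fa$ correspond. The assertion about $X'$ follows.

It remains to compare the pullbacks of $\M=\M_i$. Let $V''\xrightarrow{\tau}V'\xrightarrow{\psi}V$ be the start of a free resolution of $\M$. We use the subscripts $0$ and $1$ for base change along the natural map $R\to D$ and along the map given by $\theta$. These two maps agree modulo $\fa^{N-r}$. The resolution splits locally on $P$, so the complex
\[
\Hom(V,\M_0)\xrightarrow{\ \psi_0\ }\Hom(V',\M_0)\xrightarrow{\ \tau_0\ }\Hom(V'',\M_0)
\]
is exact outside $V(\fa)$. Let $r'$ be given by Lemma \ref{AR} for this complex, and assume also that $N>r+r'$.

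Suppose $\pi\in\Hom(V,\M_0)$ satisfies $\pi\psi_1\equiv0$ modulo $\fa^n$, with $n\ge N-r$. The natural projection does so for $n=N-r$. Then $\pi\psi_1\tau_0=\pi\psi_1(\tau_0-\tau_1)$ vanishes modulo $\fa^{n+r'}$. The lemma gives $\eta\in\fa^{n-r'}\Hom(V,\M_0)$ with
\[
\pi\psi_1\equiv\eta\psi_0\equiv\eta\psi_1\pmod{\fa^{n+1}}.
\]
Replace $\pi$ by $\pi-\eta$ and continue. The limit is a map $\M_1\to\M_0$, surjective by Nakayama's lemma. Since $\Hom$ commutes with completion, and surjectivity can be tested modulo the maximal ideal, there is also a surjection between the two pullbacks over $A_{k'}^h$. Outside $V(\fa)$ they are locally free of the same rank, so the surjection is an isomorphism there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A_0$ is singular, since otherwise $A=A_0$ works. After replacing $A_0$ by an \'etale neighborhood, each $M_i$ is the cokernel of a matrix $\psi_i$ over $A_0$, of constant rank $r_i$ on $A_0^\circ$. Let $Z_i$ be the variety of matrices of the same size and of rank at most $r_i$. An affine embedding of the singularity, together with the $\psi_i$, presents $A_0$ as a quotient of a local ring $R$ of
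\[
\A^n\times Z_1\times\dots\times Z_l .
\]
Increasing $n$, we may assume that the codimension is positive. Let $\M_i$ be the cokernel of the $i$-th universal matrix over $R$. Let $\fa\subset R$ define the union of the singular locus of $A_0$ and the loci where some universal matrix drops rank. We are then in the situation \eqref{setup}, with $X=A_0^\circ$.

Sending a matrix to its image exhibits the matrices of rank exactly $r_i$ as an open subset of a vector bundle over a Grassmannian, and $\M_i$ is the pullback of the universal quotient bundle. So $h(P)$ is generated by the characteristic classes of the $\M_i$. By (i), this remains true after any purely transcendental extension.

Let $d=\dim A_0$. Perform $d+1$ generic biliaisons in succession, each with $N$ as in Proposition \ref{same}. Let $A$ be the resulting ring, and $k'$ its ground field. Then $A^h\cong(A_0)_{k'}^h$, compatibly with $\fa$, and with the bundles outside $V(\fa)$. Hence $A$ is normal and $A^\circ=\Spec A\setminus V(\fa)$. The hypothesis $h(X)=T(X)+F^q$ is automatic for $q=0$, so Proposition \ref{step} gives
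\begin{equation}\label{final}
h(A^\circ)=T(A^\circ)+F^{d+1},
\end{equation}
where $T(A^\circ)$ is generated by the characteristic classes of $\Omega$ and the $\M_i$. For $h=\CH$ and $h=K_0$ we have $F^{d+1}=0$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classify}]
Every image is a $\lambda$-subring containing $[\Omega]$. Conversely, let $H$ be such a subring that is finitely generated as a group. Every bundle on $B^\circ$ is a quotient of a trivial one and extends to a $B$-module. So every class in $K_0(B^\circ)$ has the form $[M]-r$, with $M$ algebraic and $r\in\Z$. Hence $H$ is generated by $1$ and the classes of finitely many algebraic modules $M_i$.

These modules and $A_0$ are defined over some $\C(t_1,\dots,t_n)$. Apply Theorem \ref{main} over this field, and name the new indeterminates $t_{n+1},t_{n+2},\dots$. Then $A_k$ is a model of $B$. As $k/k'$ is purely transcendental, $K_0(A^\circ)\to K_0(A_k^\circ)$ is surjective by (i). The image of $K_0(A_k^\circ)$ is therefore $H$.
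\end{proof}

\section{Local Chow rings of complex singularities}

When the indeterminates are given complex values, new cycles can appear on the model. They come in finite families of conjugates, however, while the singularity stays constant. We exploit this by averaging, first over a Galois group and then over monodromy. In this section $A_0$ is a normal geometric local domain over $\C$ of dimension $d$, with completion $B$, and $M_1,\dots,M_l$ are algebraic modules.

\subsection{Classes that come from every model}
Let $\Lambda\subset K_0(B^\circ)$ be the $\lambda$-subring generated by $\Omega$ and the $M_i$. If $A_0$ is defined over a subfield $k\subset\C$, then $B=\C[[x]]/I_0$ with $I_0$ generated by polynomials over $k$. So $\mathrm{Aut}(\C/k)$ acts on $B$ through the coefficients, and hence on $K_0(B^\circ)$.

\begin{prop}\label{trace}
Let $k\subset\C$ be any countable field of definition for $A_0$ and the $M_i$. There is a model $A$ of $B$ such that the image of $K_0(A^\circ)$ contains $\Lambda$, and such that every $z$ in this image satisfies
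\[
\sigma_1z+\dots+\sigma_mz\in\Lambda
\]
for some $m\ge1$ and $\sigma_1,\dots,\sigma_m\in\mathrm{Aut}(\C/k)$.
\end{prop}

\begin{proof}
Apply Theorem \ref{main} over $k$, and call the resulting ring $A_1$. Choose a $k$-embedding of its ground field $k'$ in $\C$, and put $A=(A_1)_\C$. The isomorphism $\widehat A\cong B$ is defined over $k'$, so it commutes with $\mathrm{Aut}(\C/k')$. The image of $K_0(A_1^\circ)$ in $K_0(B^\circ)$ is $\Lambda$.

A class in $K_0(A^\circ)$ is defined over a finitely generated extension $k_2$ of $k'$. Enlarging $k_2$, we may assume that it is a finite Galois extension of a purely transcendental extension $k_1$ of $k'$. Let $\pi:(A_1)_{k_2}^\circ\to(A_1)_{k_1}^\circ$ be the resulting Galois cover. The sum of the conjugates of a class $z$ is $\pi^*\pi_*z$, and $\pi_*z$ comes from $K_0(A_1^\circ)$ by (i). It remains to extend the elements of $\mathrm{Gal}(k_2/k_1)$ to automorphisms of $\C$.
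\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
On the regular schemes $A^\circ$ and $B^\circ$, the Chern character identifies $K_0\otimes\Q$ with $\CH_\Q$, compatibly with flat pullback \cite[\S\S 18.3, 20.1]{F}. It carries $\Lambda_\Q$ onto $H$, since the Adams operations separate its homogeneous components. So we may work with $K_0\otimes\Q$.

Each element of $\Gamma$ is a rational combination of classes of finitely presented $B$-modules. The power series in all these presentations have only countably many coefficients. Choose the field $k$ to contain them, so that $\mathrm{Aut}(\C/k)$ fixes every element of $\Gamma$. Let $A$ be given by Proposition \ref{trace}. If a nonzero multiple of $z\in\Gamma$ came from $K_0(A^\circ)$, then a nonzero multiple of $z$ would lie in $H$, a contradiction. This proves the second assertion. The first follows by taking $l=0$ and letting $\Gamma$ be a single class.
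\end{proof}

\subsection{Cohomology of the link}
We use two theorems of Deligne on a smooth projective family over a smooth connected variety. The monodromy representation on the rational cohomology of a fiber is semisimple, and every invariant class is restricted from any smooth compactification of the total space \cite[4.2.6 and 4.1.1]{D}.

\begin{proof}[Proof of Theorem \ref{link}]
We may assume that the $M_i$ are defined on $X_0$. Let $A$ be the ring constructed in the proof of Theorem \ref{main} for $k=\C$, and spread it out over a smooth variety $S$ with function field $k'$. We obtain a family $\mathcal Z\to S$ with a section, such that $A$ is the local ring at the generic point of the section. After shrinking $S$, the families $\mathcal Z$ and $X_0\times S$ have a common \'etale neighborhood of their sections over $S$. Let $W\subset\mathcal Z$ be the locus that is smooth over $S$. Shrinking $\mathcal Z$ and the \'etale neighborhood around the generic point of the section, and then shrinking $S$, we may assume that the $\M_i$ are bundles on $W$ that agree with the $M_i$ on this neighborhood.

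Let $h$ be pure cohomology. The spaces $h^j(W)$ are finite dimensional, they map onto one another as $\mathcal Z$ shrinks, and their limit is $h^j(A^\circ)$. By \eqref{final}, we may therefore assume that $h^j(W)$ is spanned, for $j\le2d$, by monomials in the Chern classes of $\Omega_{W/S}$ and the $\M_i$. Shrinking $S$ once more preserves this, and makes $W$ a fiberwise dense open subset of a smooth projective family $\overline W\to S$.

For $t\in S(\C)$, the \'etale neighborhood gives a restriction map
\[
\rho_t:H^j(\overline W_t,\Q)\longrightarrow H^j(L).
\]
\'Etale maps are local analytic isomorphisms, so near each point of the section we have identified $\mathcal Z$ with $X_0\times S$. Hence the $\rho_t$ form a morphism of local systems with constant target. By semisimplicity, the image of $\rho_t$ is the image of the invariant classes. These come from a smooth compactification of $\overline W$, so their restrictions to $W_t$ come from $h^j(W)$. Since $H^j(\overline W_t,\Q)=0$ for $j>2d$, the image of $\rho_t$ lies in $H$ in every degree. Conversely, the generators of $H$ are classes of algebraic cycles on $W_t$, and these extend to $\overline W_t$.

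Fix $t$, and let $X$ be a normal projective compactification of a normal irreducible neighborhood of the marked point in $\mathcal Z_t$. Then $\widetilde X$ and $\overline W_t$ share the smooth locus of this neighborhood, and their cohomology has the same image there, namely the pure part. So $X$ has the required property.
\end{proof}

\begin{rmk}\label{all}
Let $\alpha$ be a homogeneous class of positive degree in the rational Chow ring of $(A_0^h)^\circ$. A positive multiple of $\alpha$ equals $\ch([M]-r)$ for an algebraic module $M$, and the Chern classes of $M$ are then polynomials in $\alpha$. So in Theorem \ref{link} one can take for $H$ any subalgebra that contains the Chern classes of $\Omega$ and is spanned by classes of subvarieties of \'etale neighborhoods. These conditions are also necessary for $H$ to be the image of the rational Chow ring of a model with the given henselization.

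Likewise, if $B$ is an isolated singularity and $\CH(B^\circ)_\Q$ is countable, we may take for $\Gamma$ in Theorem \ref{complex} the whole complement of $H$. In that case every finitely generated graded subalgebra containing the Chern classes is the image of $\CH(A^\circ)_\Q$ for a model over $\C$.
\end{rmk}

\begin{ex}\label{grass}
Let $B$ be the completed cone over the Grassmannian $G$ of $2$-planes in $\C^n$, $n\ge4$, in its Pl\"ucker embedding. The even part of $H^*(L)$ is $H^*(G,\Q)/(c_1(\cS))$, which is generated by $c_2=c_2(\cS)$. From $[T_G]=n[\cS^\vee]-[\cS\otimes\cS^\vee]$ we get $\ch_2(\Omega)=(4-n)c_2$ in $H^*(L)$. Thus for $n\ge5$ every even class is algebraic on every model. For $n=4$, the ring $B$ is a five-dimensional quadric cone. All of its models are factorial, but by Theorem \ref{link} the generator of $H^4(L)\cong\Q$ is algebraic on some of them and not on others.
\end{ex}

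\subsection{Isolated singularities}
We first relate classes to modules. For maximal Cohen--Macaulay modules over Gorenstein rings, the use of Thomason's theorem below appears in \cite{Pu}.

\begin{lem}\label{extended}
Let $A$ be a normal geometric isolated singularity with completion $B$, and let $M$ be a finitely generated $B$-module that is locally free on $B^\circ$. Then $M$ is the completion of an $A$-module if and only if $[M]$ lies in the image of $K_0(A^\circ)\to K_0(B^\circ)$.
\end{lem}

\begin{proof}
Necessity is clear. For the converse, consider the singularity category $D_{sg}(A)$, the bounded derived category modulo perfect complexes. Its objects are shifts of modules, and the morphisms between two modules are the direct limit of the stable homomorphisms between their syzygies \cite{KV}. For high syzygies these have finite length, so $D_{sg}(A)\to D_{sg}(B)$ is fully faithful. The residue field generates $D_{sg}(B)$ as a thick subcategory \cite[Proposition A.2]{KMV}, so every object is a summand of one in the image. Thomason's theorem \cite[Theorem 2.1]{T} says that membership in such a dense triangulated subcategory depends only on the class in the Grothendieck group. Here that group is $G_0(B)/\Z[B]$. Since $K_0(B^\circ)$ is the quotient of $G_0(B)$ by the class of the residue field, our hypothesis puts $[M]$ in the image of $G_0(A)$. Thus $M$ comes from $D_{sg}(A)$. It follows that for some $i$, the direct sum of $\syz^iM$ and a free module is a completion.

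Now let $\varphi:\widehat N_1\to\widehat N_2$ be a map between completions of $A$-modules that is locally split injective on $B^\circ$. The map $\End(\widehat N_2)\to\Hom(\widehat N_1,\widehat N_2)$, $\eta\mapsto \eta\varphi$, has cokernel of finite length. So every map sufficiently close to $\varphi$ has the form $(1+\eta)\varphi$ with $\eta\in\fm\End(\widehat N_2)$, and its cokernel is isomorphic to $\coker\varphi$. Maps defined over $A$ are dense, so $\coker\varphi$ is a completion. Apply this first to remove the free summand, and then to the inclusions of $\syz^iM,\dots,\syz^1M$ in the terms of a free resolution of $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algebra}]
Take $l=0$. If $\ch(M)$ is a polynomial in the Chern classes of $\Omega$, then $r[M]\in\Lambda$ for some $r\ge1$. As $\Lambda$ comes from every model, Lemma \ref{extended} applies to $M^{\oplus r}$. The converse follows from Theorem \ref{complex}. This proves (a).

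For (b), the conormal module of $B$ is free, so $[\Omega]=d$ and $\Lambda=\Z$. A finite free $B$-complex $F_\bullet$ with homology of finite length defines a functional $\chi(F_\bullet\otimes-)$ on $G_0(B)$. Its value on the residue field is $\sum(-1)^i\operatorname{rank}F_i=0$, so it factors through $K_0(B^\circ)$. By Kurano's theorem \cite[Theorem 3.1]{K}, these functionals span a finite-dimensional $\Q$-vector space. Choose finitely many complexes whose functionals span it, and let $k$ contain the coefficients of their matrices. Then all the functionals are invariant under $\mathrm{Aut}(\C/k)$.

Let $A$ be given by Proposition \ref{trace}. If $\dim N<d$, then $z=[\widehat N]$ has rank zero. The sum $\sum\sigma_iz$ lies in $\Z$ and has rank zero, so it vanishes. Hence every functional vanishes on $z$. Completion does not change $\chi(F_\bullet\otimes N)$, and (b) follows.
\end{proof}

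Averaging loses torsion, and it does not control Chow classes that vary with the parameters. So we have not proved Theorem \ref{main} with $k'=k=\C$, and we close by asking whether it holds.

\begin{ques}\label{open}
Does the completion $B$ of every normal geometric local domain over $\C$ have a model over $\C$ for which the image of $K_0(A^\circ)$ in $K_0(B^\circ)$ is exactly the $\lambda$-subring generated by $[\Omega]$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{A} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem{BN1} J. Brevik and S. Nollet, \emph{Srinivas' problem for rational double points}, arXiv:1403.2423.

\bibitem{BN2} J. Brevik and S. Nollet, \emph{Grothendieck--Lefschetz theorem with base locus}, arXiv:1601.05846.

\bibitem{CS} S. D. Cutkosky and H. Srinivasan, \emph{Equivalence and finite determinacy of mappings}, J. Algebra 188 (1997), 16--57.

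\bibitem{D} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{DHM} S. P. Dutta, M. Hochster and J. E. McLaughlin, \emph{Modules of finite projective dimension with negative intersection multiplicities}, Invent. Math. 79 (1985), 253--291.

\bibitem{E} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 553--603.

\bibitem{F} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{H} R. Hartshorne, \emph{Generalized divisors and biliaison}, Illinois J. Math. 51 (2007), 83--98.

\bibitem{HU1} C. Huneke and B. Ulrich, \emph{Divisor class groups and deformations}, Amer. J. Math. 107 (1985), 1265--1303.

\bibitem{HU2} C. Huneke and B. Ulrich, \emph{The structure of linkage}, Ann. of Math. 126 (1987), 277--334.

\bibitem{KK} Y. Kamoi and K. Kurano, \emph{On maps of Grothendieck groups induced by completion}, J. Algebra 254 (2002), 21--43.

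\bibitem{KMV} B. Keller, D. Murfet and M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011), 591--612.

\bibitem{KV} B. Keller and D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987), 225--228.

\bibitem{K} K. Kurano, \emph{Numerical equivalence defined on Chow groups of Noetherian local rings}, Invent. Math. 157 (2004), 575--619.

\bibitem{KS} K. Kurano and V. Srinivas, \emph{A local ring such that the map between Grothendieck groups with rational coefficients induced by completion is not injective}, arXiv:0707.0547.

\bibitem{PS} A. J. Parameswaran and V. Srinivas, \emph{A variant of the Noether--Lefschetz theorem: some new results on unique factorisation domains}, J. Algebraic Geom. 3 (1994), 81--115.

\bibitem{PvS} A. J. Parameswaran and D. van Straten, \emph{Algebraizations with minimal class group}, Internat. J. Math. 4 (1993), 989--996.

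\bibitem{Pu} T. J. Puthenpurakal, \emph{Grothendieck groups and completions of Gorenstein local rings}, arXiv:2510.13225.

\bibitem{S} V. Srinivas, \emph{Some geometric methods in commutative algebra}, Adv. Stud. Pure Math. 33 (2002), 231--276.

\bibitem{T} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem{V} C. Voisin, \emph{Universally defined cycles I}, preprint.

\end{thebibliography}

\end{document}
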